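\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{On the discrepancy of smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in dimensions two and three, the optimal rate of numerical integration of piecewise smooth functions $f\chi_\Omega$, with $f$ smooth and $\Omega$ an unknown domain with $C^\alpha$ boundary, $\alpha\geq2$:
\[
\inf_{z_j,w_j}\ \sup_{f,\Omega}\left|\sum_{j=1}^Nw_j(f\chi_\Omega)(z_j)-\int_\Omega f(z)dz\right|=
\begin{cases}
N^{-\frac{3\alpha-2}{4\alpha-2}+o(1)}&\text{if }d=2,\\
N^{-\frac{2\alpha-2}{3\alpha-2}+o(1)}&\text{if }d=3.
\end{cases}
\]
The upper bound is attained with equal weights. The lower bound holds for arbitrary real weights, already with $f=1$ and $\Omega$ convex. For every $\alpha>2$ it exceeds by a power of $N$ both classical lower bounds, that of Bakhvalov and Schmidt and that of Beck and Montgomery. We improve the latter by a power of $N$ in every dimension. The main tools are an $L^1$ inequality for the wave equation and a new Koksma Hlawka inequality.
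\end{abstract}

\section{Introduction}

A Koksma Hlawka inequality reduces the error of a cubature rule to a geometric discrepancy. For piecewise smooth functions, Brandolini, Colzani, Gigante and Travaglini \cite{BCGT} proved that
\[
\left|\int_\Omega f\,d\mu\right|\leq2^d\sup_I|\mu(\Omega\cap I)|\ \mathcal V(f),\qquad d\mu=N^{-1}\sum_{j=1}^N\delta_{z_j}-dz.
\]
Here $\Omega\subseteq[0,1]^d$, the supremum is over intervals, and $\mathcal V(f)$ is a sum of norms of mixed derivatives. They deduced that suitable nodes give an error $N^{-2/(d+1)}$, up to logarithms, for all convex sets $\Omega$ at once. This leads to a basic question. How small can the error be made, if all that is known about $\Omega$ is that its boundary has $\alpha$ derivatives?

Two obstructions are classical. The first comes from the size of the family of domains. One can add to a domain many bumps which contain no node, and this forces an error
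\[
c\,N^{-\alpha/(\alpha+d-1)}.
\]
The argument goes back to Bakhvalov \cite{Bak} and, for convex sets, to Schmidt \cite{Sch}. The second comes from Fourier analysis. Beck \cite{B1} and Montgomery \cite{Mon} proved that balls alone force an error
\[
c\,N^{-(d+1)/(2d)}.
\]
See \cite{BC}, and see \cite{BT}, \cite{BCTr} for copies of other smooth convex bodies.

When $\alpha\leq d-1$, random nodes attain the first bound up to a logarithm, see \cite{Dud}. In the plane, the rate $N^{-2/3}$ is attained up to logarithms for convex sets \cite{B2}, and by explicit sequences for $C^2$ convex sets with positive curvature \cite{BCGT2}. For smoother curves with positive curvature, lattice point estimates such as \cite{Hux} give somewhat more. For general domains with $\alpha>d-1$, jittered sampling and a standard entropy argument give $N^{-1+(1+1/\alpha)(d-1)/(2d)}$. Hence there is a gap of a power of $N$. For example, for plane domains of class $C^3$ both lower bounds are $N^{-3/4}$, while the upper bound is $N^{-2/3}$.

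We close this gap in dimensions two and three. Neither obstruction is sharp when $\alpha>2$, and in the example the true rate is $N^{-7/10+o(1)}$. The reason is that the two obstructions can be multiplied. The boundary is divided into small caps, each cap carries an irregularity of Beck Montgomery type, and $C^\alpha$ bumps give the same sign to all these irregularities. This requires estimates in $L^1$ instead of the usual ones in $L^2$, with no assumption on how the nodes cluster. We obtain them from an inequality for the wave equation. For the upper bound we use a different random lattice in each cube of a fine grid, followed by a very small random displacement of the nodes. In dimensions $d\geq4$ both arguments still apply, but the two exponents no longer coincide.

\section{Discrepancy of smooth domains on a torus}

As in \cite{BCGT}, measures on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ are identified with periodic measures on $\mathbb R^d$. A cubature rule with nodes $z_j$ and real weights $w_j$ defines the measure
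\[
d\mu=\sum_{j=1}^Nw_j\delta_{z_j}-dz.
\]
We write $e(t)=e^{2\pi it}$, $n=d-1$, and $z=(x,y)\in\mathbb R^n\times\mathbb R$, with dual variable $\zeta=(\xi,\eta)$. If $\alpha=m+\sigma$, with $m$ an integer and $0<\sigma\leq1$, the $C^\alpha$ norm controls the derivatives up to order $m$ and the H\"older constant of exponent $\sigma$ of those of order $m$.

Fix a number $A$, sufficiently large in terms of $d$ and $\alpha$. Let $\mathcal C_\alpha$ be the family of sets $\Omega=\{F\leq0\}\subset\mathbb R^d$ of diameter at most $1$, where
\[
\|F\|_{C^\alpha(\mathbb R^d)}\leq A,\qquad|F|+|\nabla F|\geq1/A.
\]
Let $\mathcal K_\alpha$ be the family of the $C^\infty$ convex bodies in $\mathcal C_\alpha$ with all principal curvatures between $1/A$ and $A$. Finally put
\[
\mathcal D_\alpha(\mu)=\sup_{\Omega\in\mathcal K_\alpha}|\mu(\Omega)|,\qquad
\gamma=1-\frac{(d-1)\alpha}{2(d\alpha-d+1)}.
\]
Constants $c,C>0$ may depend on $d$, $\alpha$, $A$ and $\varepsilon$, but never on the rule.

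\begin{theorem}\label{main}
Let $d=2$ or $d=3$, let $\alpha\geq2$, and let $\varepsilon>0$.

(1) For every choice of $N$ nodes and real weights,
\[
\mathcal D_\alpha(\mu)\geq cN^{-\gamma-\varepsilon}.
\]

(2) For every $N$ there are $N$ nodes such that, with $w_j=1/N$, for every $\Omega\in\mathcal C_\alpha$ and every $f\in C^d(\mathbb R^d)$,
\[
\left|\int_\Omega f\,d\mu\right|\leq CN^{-\gamma+\varepsilon}\|f\|_{C^d}.
\]
\end{theorem}

\begin{theorem}\label{high}
Let $d\geq4$ and $\alpha\geq2$. Then (1) holds with $\gamma$ replaced by
\[
\gamma'=\frac{(d+1)(\alpha-1)}{2(d\alpha-d+1)}<\frac{d+1}{2d},
\]
and (2) holds as stated if $\alpha\geq d-1$.
\end{theorem}

Thus in no dimension does a finite smoothness suffice to reach the exponent of balls. Observe that $\gamma'-\gamma=(d-3)/(2(d\alpha-d+1))$. We do not know the exact exponent when $d\geq4$ and $\alpha>d-1$. The lower bounds are proved in Sections 3 and 4, and the upper bounds in Section 5.

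\section{An $L^1$ inequality for waves}

For $t\in\mathbb R^n$ let $U_t$ be the operator with Fourier multiplier $e\left(\sum_it_i\xi_i^2/\eta\right)$. When $n=1$, the function $u=U_tf$ solves $u_{ty}=u_{xx}$, the wave equation in null coordinates. A trigonometric polynomial is a finite sum of exponentials with real frequencies, and $\|f\|_1$ is the mean value of $|f|$.

\begin{theorem}\label{wave}
If $f$ is a trigonometric polynomial on $\mathbb R^d$ with frequencies in $\{1\leq\eta\leq4,\ |\xi|_\infty\leq\eta/4\}$, then for every $T\geq1$ and $\varepsilon>0$,
\[
\|f\|_1\leq CT^{\varepsilon}\,T^{-n}\int_{[T,2T]^n}\|U_tf\|_1\,dt.
\]
\end{theorem}

The analogous inequality in $L^{4/3}$ follows by duality from the local smoothing theorem of Guth, Wang and Zhang \cite{GWZ}. Duality does not reach $L^1$, and we do not use that theorem. We attach to $f$ a positive mass, and we move this mass along light rays so that it always sits where the wave is large. Mass is lost only where three transversal directions collide. This dichotomy is borrowed from Bourgain and Guth \cite{BG}. The collisions are counted as in Guth's proof \cite{Gut} of the multilinear Kakeya inequality of Bennett, Carbery and Tao \cite{BCT}.

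For bounded $T$ the theorem is clear, since $U_{-t}$ acts on these frequencies by convolution with an integrable kernel. For large $T$ it suffices to prove that, when $d=2$ and $S$ is a square with side $T^2$ and center $z_S$,
\begin{equation}\label{local}
\int_S|f|\leq CT^{\varepsilon-1}\int_T^{2T}\!\!\int_{3S}|U_tf|\,dz\,dt+CT^{-1}\int_{\mathbb R^2}|f|w_S,
\end{equation}
where $w_S(z)=(1+|z-z_S|/T^2)^{-3}$. Indeed, apply (\ref{local}) on all planes parallel to the $(x_i,y)$ plane, take the mean over the positions of $S$, and absorb the last term. Doing this successively for $i=1,\ldots,n$ gives the theorem.

From now on $d=2$ and $\int|f|w_S=1$. Fix a large integer $J$, on which constants may depend. Let $K$ be the integer part of $T^{1/(2J)}$, so that $K^{2J}\leq T\leq2K^{2J}$, and let $L=K^{1/J}$.

For $0\leq j\leq J$ divide $[-1/2,1/2]$ into $K^j$ equal intervals, said to be of level $j$. Each interval of level $j<J$ contains $K$ intervals of level $j+1$, its children. If $\tau$ has level $j$ and center $\theta_\tau$, put
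\[
v_\tau=(-2\theta_\tau,\theta_\tau^2),\qquad P_\tau=\{|x|\leq K^j,\ |y+\theta_\tau x|\leq1\}.
\]
If $\rho$ is a child of $\tau$, then $P_\rho\subset KP_\tau$. Let $\Pi_\tau$ have multiplier $\phi(K^j(\xi/\eta-\theta_\tau))\phi_1(\eta)$. Here $\phi$ and $\phi_1$ are smooth, equal to $1$ on $[-1,1]$ and $[1,4]$, and supported in $[-2,2]$ and $[1/2,5]$ respectively. Put $u_{\tau,t}=\Pi_\tau U_tf$.

The substitution $\xi=\theta_\tau\eta+K^{-j}\xi'$ shows that for $|t|\leq3K^{2j}$ the kernel of $\Pi_\tau U_t$ is $k(z-tv_\tau)$, with $k$ adapted to $P_\tau$. By this we mean that $|k(z)|\leq C_m|P_\tau|^{-1}(1+\|z\|_\tau)^{-m}$ for every $m$, where $\|\cdot\|_\tau$ is the norm with unit ball $P_\tau$. For $0\leq t\leq2T$ one has $|u_{\tau,t}|\leq T^C/w_S$. Hence truncating an adapted kernel to $LP_\tau$ changes the convolutions below by $O(T^{-m})$ on $3S$, for every $m$. We call such errors negligible.

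Fix $t_0\in[T,T+1)$ and define the sets of times
\[
\mathcal T_J=\{0\},\qquad\mathcal T_j=\{t_0+mK^{2j}:0\leq m<K^{2J-2j}\}\quad(j<J).
\]
For $t\in\mathcal T_j$ let $t^+$ be the largest element of $\mathcal T_{j+1}$ not exceeding $t$. Then $0\leq t-t^+\leq3K^{2j+2}$, and every element of $\mathcal T_{j+1}$ comes from exactly $K^2$ times $t$.

Finally let $\Phi(s)=s^2$ for $0\leq s\leq1$ and $\Phi(s)=2s-1$ for $s\geq1$. This function is convex, $\Phi(s)\leq\min(s^2,2s)$, and $\Phi(Cs)\leq C^2\Phi(s)$ for $C\geq1$. For a parameter $T^{-10}\leq\lambda\leq T^{10}$ and $\tau$ of level $j$, put
\[
F_{\tau,t}=\Phi(|u_{\tau,t}|/\lambda)+K^{-j}T^{-100}.
\]
The constant term absorbs the negligible errors.

\begin{lemma}\label{step}
Let $\tau$ have level $j<J$ and let $t\in\mathcal T_j$. Let $B$ be a translate of $KP_\tau$ which meets $2S$, and let $B^*$ be its concentric dilate by $3L$. For the children $\rho$ of $\tau$ put
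\[
I_\rho=\frac1{|P_\tau|}\int_{B-(t-t^+)v_\rho}F_{\rho,t^+},\qquad I(B)=\frac1{|P_\tau|}\int_{B^*}F_{\tau,t}.
\]
Then $\max_\rho I_\rho\leq CI(B)$ and $\min\big(1,\sum_\rho I_\rho\big)\leq CI(B)$.
\end{lemma}

\begin{proof}
Let $g=u_{\tau,t}/\lambda$ and $B'=B+LKP_\tau$. Since $u_{\rho,t^+}=\Pi_\rho U_{t^+-t}u_{\tau,t}$, for $z\in B$ we have, up to a negligible error,
\[
\lambda^{-1}u_{\rho,t^+}(z-(t-t^+)v_\rho)=k_\rho*(g\chi_{B'})(z),
\]
where $k_\rho$ is adapted to $P_\rho$ and $\sum_\rho|\widehat{k_\rho}|^2\leq C$. The first inequality follows from Jensen's inequality.

For the second we may assume $I(B)\leq1$. There is a kernel $k$ adapted to $P_\tau$ with $g=k*g$. By Jensen's inequality, $\Phi(|g|)\leq CI(B)\leq C$ on $B'$. Hence $|g|^2\leq C\Phi(|g|)$ on $B'$, and by Plancherel's theorem
\[
\sum_\rho\int\Phi(|k_\rho*(g\chi_{B'})|)\leq C\int_{B'}|g|^2\leq C|P_\tau|I(B).
\]
\end{proof}

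We now define the initial mass. Choose $h$ with $|h|\leq\chi_S$ and $f\overline h=|f|\chi_S$. Let $\psi\geq0$ be smooth and supported in $[-1,1]$, with $\sum_{m\in\mathbb Z}\psi(\cdot-m)=1$. For $\omega$ of level $J$ let $f_\omega=\Pi_\omega f$, and let $h_\omega$ be obtained from $h$ by the multiplier $\psi(K^J(\xi/\eta-\theta_\omega))\phi_1(\eta)$. Then $|h_\omega|\leq C$ and, with $S'=\frac32S$,
\begin{equation}\label{dual}
\int_S|f|=\sum_\omega\int f_\omega\overline{h_\omega}\leq\sum_\omega\int_{S'}|f_\omega||h_\omega|+CT^{-1}.
\end{equation}
Let $\kappa$ be a negative power of $K$, to be chosen. Let $\nu_{\omega,0}$ be the measure with density $\kappa^2|h_\omega|^2$ on the set $\{z\in S':|f_\omega|\geq\lambda\kappa|h_\omega|\}$, and zero elsewhere. Identifying measures with their densities, we have $\nu_{\omega,0}\leq F_{\omega,0}$. Moreover, if $\tau$ has level $j<J$ and $V$ is a translate of $rP_\tau$ with $r\geq K^{2J-2j}$, then
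\begin{equation}\label{carleson}
\sum_{\omega\subset\tau}\nu_{\omega,0}(V)\leq C\kappa^2|V|.
\end{equation}
Indeed $LP_\omega\subset rP_\tau$. So in computing $h_\omega$ on $V$ one can restrict $h$ to the double of $V$, with an error $O(T^{-m})$, and then apply Plancherel's theorem.

Next we define measures $\nu_{\tau,t}$, for $\tau$ of level $j$ and $t\in\mathcal T_j$, by descending induction on $j$. Tile the plane with translates $B$ of $KP_\tau$, and for each child $\rho$ put
\[
m_\rho(B)=|P_\tau|^{-1}\nu_{\rho,t^+}\big(B-(t-t^+)v_\rho\big).
\]
Keep the four largest of these $K$ numbers and all those not exceeding $1/K$. Discard the others. Let $m(B)$ be the sum of the numbers kept, and set
\[
\nu_{\tau,t}=\sum_B\frac{m(B)}{I(B)}F_{\tau,t}\,\chi_{B^*}.
\]
Thus the mass which arrives in $B$ and is kept is redistributed in $B^*$. The total displacement is $O(T)$, so all these measures live in $2S$. For every Borel set $E$,
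\begin{equation}\label{move}
\nu_{\tau,t}(E)\leq\sum_\rho\nu_{\rho,t^+}\big(E-(t-t^+)v_\rho+4LKP_\tau\big).
\end{equation}
If $\nu_{\rho,t^+}\leq aF_{\rho,t^+}$ for all children, with $a\geq1$, then Lemma \ref{step} gives
\[
m(B)\leq4a\max_\rho I_\rho+a\min\Big(1,\sum_\rho I_\rho\Big)\leq CaI(B).
\]
The sets $B^*$ overlap at most $CL^2$ times. Therefore
\begin{equation}\label{cap}
\nu_{\tau,t}\leq(CL^2)^{J-j}F_{\tau,t}.
\end{equation}

\begin{lemma}\label{loss}
There is an absolute constant $p$ with the following property. If $\tau$ has level $j<J$, then the mass discarded in the construction of $\nu_{\tau,t}$, averaged over $t\in\mathcal T_j$, is at most $CK^p\kappa\,\mathfrak m_\tau$, where $\mathfrak m_\tau=\sum_{\omega\subset\tau}\nu_{\omega,0}(\mathbb R^2)$.
\end{lemma}

\begin{proof}
We use only (\ref{carleson}), (\ref{move}) and the rule for discarding. These are preserved by the change of variables
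\begin{gather*}
x'=K^{-j}(x+2t\theta_\tau),\qquad y'=y+\theta_\tau x+t\theta_\tau^2,\\
t'=K^{-2j}t,\qquad\theta'=K^j(\theta-\theta_\tau),
\end{gather*}
if masses are divided by $K^j$ and $J$ is replaced by $J-j$. So we assume $j=0$. Exponents denoted by $O(1)$ are absolute.

If something is discarded in $B$, then the fifth largest of the $m_\rho(B)$, call it $m$, exceeds $1/K$. The discarded numbers add up to at most $Km\leq K^{3/2}m^{3/2}$. Among five children there are three which are pairwise non adjacent. Hence it suffices to bound, for each such triple, the average over $t\in\mathcal T_0$ of
\begin{equation}\label{triple}
\sum_B\big(m_{\rho_1}(B)m_{\rho_2}(B)m_{\rho_3}(B)\big)^{1/2}.
\end{equation}

Let $i_0=\min(J,5)$. For $k=1,2,3$ take an interval $\sigma_k\subset\rho_k$ of level $i_0$ and a vector $z_k$, and write $v_k=v_{\sigma_k}$. The triangle $v_1v_2v_3$ has area $\prod_{k<l}|\theta_{\sigma_k}-\theta_{\sigma_l}|\geq K^{-3}$. Hence the convex hull $H$ of the vectors $v_k-v_l$ has area at least $K^{-3}$, and it contains the disc with center $0$ and radius $cK^{-3}$. For $i_0\leq i\leq J$ let $D_i=C_0^iK^{2i}H$, with $C_0$ a large constant. Let $\nu^i_{k,t}$ be the sum of the $\nu_{\rho,t}$ over the intervals $\rho\subset\sigma_k$ of level $i$, and put
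\[
\Psi_i=\frac1{\#\mathcal T_i}\sum_{t\in\mathcal T_i}\int_{\mathbb R^2}\prod_{k=1}^3\left(\frac{\nu^i_{k,t}(z+z_k+D_i)}{|D_i|}\right)^{1/2}dz.
\]
Between levels $i_0$ and $0$ mass moves by at most $K^{O(1)}$, and a disc with this radius is covered by $K^{O(1)}$ translates of $D_{i_0}$. So by (\ref{move}) the average of (\ref{triple}) is at most $K^{O(1)}$ times the supremum of $\Psi_{i_0}$ over all $\sigma_k$ and $z_k$. At the other end, apply (\ref{carleson}) to one factor and the Cauchy Schwarz inequality to the other two. This gives $\Psi_J\leq CK^{3/2}\kappa\,\mathfrak m_\tau$. It remains to show that $\Psi_i\leq C\Psi_{i+1}$ for $5\leq i<J$.

Apply (\ref{move}) to the intervals of level $i$ in $\sigma_k$. Replacing each velocity by $v_k$ produces an error at most $CK^{2i+2-5}$. The last set in (\ref{move}) has diameter at most $CK^{i+2}\leq CK^{2i-3}$. Hence
\[
\nu^i_{k,t}(E)\leq\nu^{i+1}_{k,t^+}\big(E-(t-t^+)v_k+D_i\big).
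\]
Fix $t^+$ and put $g_k(z)=|D_i|^{-1}\nu^{i+1}_{k,t^+}(z+z_k+3D_i)$. Since $v_k-v_1\in H$, for $t-t^+\leq s\leq t-t^++K^{2i}$ we have
\[
|D_i|^{-1}\nu^i_{k,t}\big(z+(t-t^+)v_1+z_k+D_i\big)\leq g_k\big(z-s(v_k-v_1)\big).
\]
So the integrals in $\Psi_i$, averaged over the $K^2$ times $t$ with the given $t^+$, are at most
\begin{equation}\label{slab}
K^{-2i-2}\int_0^{4K^{2i+2}}\!\!\int_{\mathbb R^2}\prod_kg_k\big(z-s(v_k-v_1)\big)^{1/2}dz\,ds.
\end{equation}
After a linear change of variables, the Loomis Whitney inequality \cite{LW} says that for nonnegative functions $G_k$ on $\mathbb R^2$,
\[
\int_{\mathbb R}\int_{\mathbb R^2}\prod_kG_k\big(z-s(v_k-v_1)\big)^{1/2}dz\,ds\leq C|H|^{-1/2}\prod_k\Big(\int G_k\Big)^{1/2}.
\]
Put $H'=K^{2i+2}H$, and restrict $z$ in (\ref{slab}) to $z'+H'$. Then only the values of $g_k$ on $z'+5H'$ matter, and their integral is at most $9\nu^{i+1}_{k,t^+}(z'+z_k+D_{i+1})$. Integrating with respect to $dz'/|H'|$, we bound (\ref{slab}) by
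\[
C|H'|^{-3/2}\int_{\mathbb R^2}\prod_k\nu^{i+1}_{k,t^+}(z'+z_k+D_{i+1})^{1/2}dz'.
\]
Since $|D_{i+1}|\leq C|H'|$, averaging over $t^+$ gives $\Psi_i\leq C\Psi_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wave}]
Take $\kappa=K^{-p-1}$ and $J\geq p+1$, so that $\kappa\geq1/T$. Let $\mathfrak m(\lambda)=\sum_\omega\nu_{\omega,0}(\mathbb R^2)$. By Lemma \ref{loss}, for large $T$ at least half of this mass reaches level $0$, on average over $\mathcal T_0$. At level $0$ we have $u_{\tau,t}=U_tf$. Hence (\ref{cap}) gives
\[
\mathfrak m(\lambda)\leq CK^2\lambda^{-1}X+CT^{-90},\qquad X=\frac1{\#\mathcal T_0}\sum_{t\in\mathcal T_0}\int_{3S}|U_tf|,
\]
for $T^{-10}\leq\lambda\leq T^{10}$. For every $\lambda>0$ we also have $\mathfrak m(\lambda)\leq C|S|=CT^4$, and
\[
\mathfrak m(\lambda)\leq\lambda^{-2}\sum_\omega\int_{S'}|f_\omega|^2\leq C\lambda^{-2}T^5,
\]
because $|f_\omega|\leq C$ on $S'$. Therefore
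\[
\kappa\sum_\omega\int_{S'}|f_\omega||h_\omega|=\int_0^\infty\mathfrak m(\lambda)d\lambda\leq CK^2X\log T+CT^{-5}.
\]
Insert this in (\ref{dual}) and integrate over $t_0\in[T,T+1)$. Since $K^{p+3}\leq T^{(p+3)/(2J)}$, inequality (\ref{local}) follows when $J$ is large.
\end{proof}

\section{A Koksma Hlawka inequality with smooth domains}

In this section $\alpha>2$. Fix a smooth concave function $G$ which equals $-y$ near $y=0$, is positive only on a short interval, and has $G''<0$ at its maximum. For $s\in[1,2]^n$ put
\[
p_s(x)=-\sum_{i=1}^n\frac{x_i^2}{4s_i},\qquad\Omega_s=\{(x,y):p_s(x)+G(y)\geq0\}.
\]
These are smooth convex bodies with positive curvature and diameter less than $1/2$. For some $r>0$, the upper boundary of $\Omega_s$ over $|x|_\infty\leq r$ is the graph of $p_s$.

Let $Q$ be a sufficiently large power of $2$, and let $\ell=Q^{-1/\alpha}$. A sector of size $Q$ is a set
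\[
\Gamma=\{Q\leq\eta\leq4Q,\ |\xi/\eta-\theta|_\infty\leq\ell/4\},\qquad\theta\in(\ell/4)\mathbb Z^n,\quad|\theta|_\infty\leq r/8,
\]
in one of finitely many orthonormal coordinate systems. These systems are chosen so that the open cones $|\xi|_\infty<r\eta/16$ cover $\mathbb R^d\setminus\{0\}$. We write $Q=Q_\Gamma$. Fix a smooth real partition of unity $\varphi_0^2+\sum_\Gamma\varphi_\Gamma^2=1$, with $\varphi_0$ compactly supported. Each $\varphi_\Gamma$ is supported in $\Gamma$, with uniformly bounded derivatives in the variables $(\xi-\theta\eta)/(\ell Q)$ and $\eta/Q$. Let $f_\Gamma$ and $\mu_\Gamma$ be obtained from $f$ and $\mu$ by the multiplier $\varphi_\Gamma$, whose kernel $\check\varphi_\Gamma$ has bounded $L^1$ norm.

\begin{theorem}\label{KH}
If $\mu$ is a finite real measure and $f$ is a smooth function on $\mathbb T^d$, then for every $\varepsilon>0$,
\[
\left|\int_{\mathbb T^d}f\,d\mu\right|\leq C\,\mathcal D_\alpha(\mu)\,\mathcal W(f),
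\]
where
\[
\mathcal W(f)=\|f\|_\infty+\sup_\Gamma Q_\Gamma^{(d+1)/2+\varepsilon}\|f_\Gamma\|_\infty.
\]
\end{theorem}

There are about $Q^{n/\alpha}$ sectors of size $Q$, and the variation involves the supremum over them instead of the sum. This is the gain due to the bumps.

\begin{proof}
We first show that
\begin{equation}\label{sectors}
\sum_{Q_\Gamma=Q}\|\mu_\Gamma\|_1\leq CQ^{(d+1)/2+\varepsilon/2}\mathcal D_\alpha(\mu).
\end{equation}
It suffices to consider one coordinate system. Let $0\leq\phi\leq1$ be smooth, equal to $1$ on $[-2,2]^n$, and supported in $[-3,3]^n$. For $s\in[1,2]^n$ put $x_\Gamma=(2s_i\theta_i)_{i=1}^n$, $\phi_\Gamma(x)=\phi((x-x_\Gamma)/\ell)$, and
\[
E_\Gamma=\{(x,y):p_s(x)<y\leq p_s(x)+\phi_\Gamma(x)/(8Q)\}.
\]
The sectors split into a bounded number of classes, in each of which the $\phi_\Gamma$ have disjoint supports. Any sum of distinct functions $\phi_\Gamma/(8Q)$ from one class has bounded $C^\alpha$ norm, and it has $C^2$ norm $O(\ell^{\alpha-2})$. So the union of $\Omega_s$ with the corresponding sets $E_\Gamma$ belongs to $\mathcal K_\alpha$, and so do its translates. Given $z$, select the sectors according to the sign of $\mu(z+E_\Gamma)$. This gives
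\begin{equation}\label{bumps}
\sum_{Q_\Gamma=Q}|\mu(z+E_\Gamma)|\leq C\mathcal D_\alpha(\mu).
\end{equation}

The function $z\mapsto\mu(z+E_\Gamma)$ has Fourier coefficients $\widehat\mu(\zeta)m_\Gamma(\zeta)$, where
\[
m_\Gamma(\zeta)=\int_{\mathbb R^n}e(\xi\cdot x+\eta p_s(x))\frac{e(\eta\phi_\Gamma(x)/(8Q))-1}{2\pi i\eta}dx.
\]
If $\zeta\in\Gamma$, the stationary point $x=(2s_i\xi_i/\eta)_i$ satisfies $|x-x_\Gamma|_\infty\leq\ell$. Since $Q\ell^2$ is a positive power of $Q$, repeated integration by parts shows that replacing $\phi_\Gamma$ by $1$ costs $O(Q^{-m})$ for every $m$. What remains is a Fresnel integral. Hence, on $\Gamma$,
\[
m_\Gamma(\zeta)=b_s(\eta)\,e\Big(\sum_is_i\xi_i^2/\eta\Big)+O(Q^{-m}),\qquad b_s(\eta)=c_s\frac{e(\eta/(8Q))-1}{\eta^{(d+1)/2}},
\]
with $c\leq|c_s|\leq C$. In particular (\ref{bumps}) implies $|\widehat\mu(\zeta)|\leq CQ^{(d+1)/2}\mathcal D_\alpha(\mu)$ on $\Gamma$, which controls the remainder. On $[Q,4Q]$ the function $1/b_s$ coincides with the Fourier transform of a measure of norm at most $CQ^{(d+1)/2}$. Therefore (\ref{bumps}) gives, for every $s$,
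\[
\sum_{Q_\Gamma=Q}\|U_s\mu_\Gamma\|_1\leq CQ^{(d+1)/2}\mathcal D_\alpha(\mu).
\]
The linear substitution $\eta=Q\eta'$, $\xi=\theta\eta+\ell Q\xi'$ maps $\Gamma$ to the set in Theorem \ref{wave}. It preserves mean values, and it turns $U_s$ into $U_{Q\ell^2s}$ followed by a translation. Averaging over $s$ and applying that theorem with $T=Q\ell^2$, we obtain (\ref{sectors}).

For each of the finitely many integer points $\zeta$ in the support of $\varphi_0$ there is a ball, with radius between $1/4$ and $1/2$, whose Fourier transform does not vanish at $\zeta$. Hence $|\widehat\mu(\zeta)|\leq C\mathcal D_\alpha(\mu)$ at these points. By Parseval's identity,
\[
\left|\int f\,d\mu\right|\leq C\mathcal D_\alpha(\mu)\|f\|_\infty+\sum_\Gamma\|f_\Gamma\|_\infty\|\mu_\Gamma\|_1,
\]
and the theorem follows from (\ref{sectors}).
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{main} and \ref{high}]
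We construct a function which vanishes at the nodes and has small variation. Define $R$ and $a$ by
\[
R^{d-n/\alpha}=2N,\qquad a=R^{-1+1/\alpha},
\]
so that $a^n/R=1/(2N)$. For a unit vector $\omega$, let $M_\omega$ be the linear map which multiplies $\omega$ by $1/R$ and the vectors orthogonal to $\omega$ by $a$. Let $\psi$ be a smooth radial probability density supported in $|z|\leq1/2$, and let $\psi_\omega$ be its image under $M_\omega$. The support of $\psi_\omega$ has measure at most $1/(2N)$. So the set $H_\omega$ of those $z\in\mathbb T^d$ for which $z+\operatorname{supp}\psi_\omega$ contains no node has measure at least $1/2$. With $d\omega$ the normalized measure on the sphere, put
\[
f=\int\chi_{H_\omega}*\psi_\omega\,d\omega.
\]
Then $0\leq f\leq1$ and $f$ vanishes at the nodes. Hence $|\int f\,d\mu|\geq1/2$, whatever the weights.

Let $\Gamma$ have size $Q$. Put $\zeta_\Gamma=Q(\theta,1)$ and $\Lambda=1+|M_\omega\zeta_\Gamma|$, so that $\Lambda\geq1+Q/R$. Every $\zeta\in\Gamma$ is within $CQ\ell$ of $t\zeta_\Gamma$ for some $1\leq t\leq4$, and
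\[
\|M_\omega\|Q\ell=(Q/R)^{1-1/\alpha}\leq\Lambda^{1-1/\alpha}.
\]
Thus $1+|M_\omega\zeta|$ is comparable to $\Lambda$ on $\Gamma$. Also, in the variables $(\xi-\theta\eta)/(\ell Q)$ and $\eta/Q$, the map $\zeta\mapsto M_\omega\zeta$ has norm at most $C\Lambda$. So in these variables all derivatives of $\varphi_\Gamma(\zeta)\widehat\psi(M_\omega\zeta)$ are $O(\Lambda^{-m})$ for every $m$, and $\|\check\varphi_\Gamma*\psi_\omega\|_{L^1(\mathbb R^d)}\leq C_m\Lambda^{-m}$. Finally $\Lambda\geq1+aQ\sin\vartheta$, where $\vartheta$ is the angle between $\omega$ and $\zeta_\Gamma$. Integration in $\omega$ gives
\[
\|f_\Gamma\|_\infty\leq C_m(1+aQ)^{-n}(1+Q/R)^{-m}.
\]
The extreme cases are $Q=1/a$ and $Q=R$, so that
\[
\mathcal W(f)\leq CR^\varepsilon\max\left\{a^{-(d+1)/2},\ R^{(d+1)/2}(aR)^{-n}\right\}\leq CN^\varepsilon\max\{N^{\gamma'},N^{\gamma}\}.
\]
Since $\gamma'\leq\gamma$ exactly when $d\leq3$, Theorem \ref{KH} gives both lower bounds for $\alpha>2$. The bodies that we used are balls and small $C^2$ perturbations of the $\Omega_s$, and they all belong to $\mathcal K_2$. So the case $\alpha=2$ follows by taking $\alpha>2$ close to $2$.
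\end{proof}

\section{Nodes with small discrepancy}

In this section $\alpha\geq\max(2,n)$. Let $K$ be a large integer, choose a prime $M$ between $K^{d-2n/\alpha+\varepsilon}$ and twice this number, and put
\[
N=K^dM,\qquad\delta=K^{-2+\varepsilon}.
\]
Observe that $M\geq K^{1+\varepsilon}$ and $K^n\leq N^{1-\gamma}$. We write $X\lessapprox Y$ for $X\leq CK^{q\varepsilon}Y$, with $q$ independent of $\varepsilon$.

We use two classical facts. The first is the integration by parts behind the Koksma Hlawka inequality. If $\sigma$ is a complex measure on a cube $R$ with side $h$, then
\begin{equation}\label{hlawka}
\left|\int_Ra\,d\sigma\right|\leq C\max_{\beta\in\{0,1\}^d}h^{|\beta|}\|\partial^\beta a\|_{L^\infty(R)}\ \sup_{I\subseteq R}|\sigma(I)|.
\end{equation}
The second is the theorem of Kolmogorov and Tikhomirov \cite{KT}. A bounded subset of $C^\alpha$ on an $n$ dimensional cube has, in the uniform norm, an $r$-net with at most $\exp(Cr^{-n/\alpha})$ elements. By interpolation, two functions of this subset at distance at most $r$ have gradients at distance at most $Cr^{1-1/\alpha}$.

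Let $\mathcal F$ be the family of functions $F=f\chi_{\{y\leq g(x)\}}$. Here $y$ is any one of the coordinates, $f$ is supported in $[-B,B]^d$, and $\|f\|_{C^d},\|g\|_{C^\alpha}\leq B$. The constant $B$ depends only on $d$, $\alpha$, $A$, and we enlarge it when needed. Let $\varphi$ be an even smooth probability density supported in $[-1,1]$, and let $\varphi_\delta(z)=\prod_i\delta^{-1}\varphi(z_i/\delta)$. We shall find points $X_j\in[-1,2]^d$ such that
\begin{equation}\label{goal}
\sup_{F\in\mathcal F}\left|\sum_{j=1}^NF(X_j)-N\int_{[0,1)^d}F*\varphi_\delta\right|\lessapprox K^n.
\end{equation}

The building blocks are the good lattice points of Korobov and Hlawka, see \cite{Nie}. A combination of arithmetic and random ingredients also appears in \cite{B2}. For a set $P$ of $M$ points in $[0,1)^d$ put
\[
E(\zeta)=\sup_{I\subseteq[0,1)^d}\left|\sum_{p\in P\cap I}e(\zeta\cdot p)-M\int_Ie(\zeta\cdot z)dz\right|.
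\]
Below, $T$ runs over the powers of $2$ in $[1,4K]$, $\theta$ runs over a fixed bounded subset of $\mathbb R^n$, and $\omega=(-\theta,1)$.

\begin{lemma}\label{lattice}
There are a random set $P$ and nonnegative random variables $Z_T(\theta)$ with the following properties.

(1) $E(0)\lessapprox1$ and $\displaystyle\int_{|t|\leq K^2}E(t\omega/K)\frac{dt}{1+|t|}\lessapprox1+\sum_TZ_T(\theta)$.

(2) $\mathbb EZ_T(\theta)\lessapprox1$ and $Z_T(\theta)\lessapprox\min(T^n,M/T)$.

(3) $Z_T(\theta)\leq CZ_T(\theta')$ if $|\theta-\theta'|\leq1/T$.
\end{lemma}

\begin{proof}
Choose $v$ uniformly in $(\mathbb Z/M\mathbb Z)^d$, and let $P$ consist of the points $kv/M$ modulo $1$, $0\leq k<M$. Put $\mathcal L=\{m\in\mathbb Z^d:m\cdot v\equiv0\bmod M\}$ and
\[
w(\zeta)=\prod_{i=1}^d\frac{e^{-|\zeta_i|/M}}{1+|\zeta_i|},\qquad W(\zeta)=M\sum_{m\in\mathcal L\setminus\{0\}}w(m-\zeta).
\]
Only $|\zeta|_\infty\leq M/4$ will be needed in the estimates. Expand $\chi_I(z)e(\zeta\cdot z)$ in a finite Fourier series on the grid $M^{-1}\mathbb Z^d/\mathbb Z^d$. Summing geometric progressions, one sees that the coefficient at $m$, $|m|_\infty<M/2$, is at most $Cw(m-\zeta)$, and that the coefficient at $0$ differs from the integral by $O(1/M)$. Hence
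\[
E(\zeta)\leq C+CW(\zeta).
\]
A point $m\notin M\mathbb Z^d$ belongs to $\mathcal L$ with probability $1/M$, while the nonzero points of $M\mathbb Z^d$ contribute $O(1)$ to $W(\zeta)$. So $\mathbb EW(\zeta)\leq C\log^dM$. We condition on the event $W(0)\leq2\mathbb EW(0)$, which at most doubles these expectations. Observe that $W(\zeta)\leq CW(\zeta')$ when $|\zeta-\zeta'|$ is bounded.

With $b=2\log(1+M)$, define
\[
Y_T(\theta)=\frac1T\int_{-T}^T\Big(1-\frac{|t|}T\Big)W(t\omega)dt,\qquad Z_T(\theta)=\min\big(Y_T(\theta),4bM/T\big).
\]
Then (3) and the bound on the expectation are clear. For $|t|\leq T$ and $i\leq n$,
\[
\frac1{1+|m_i+t\theta_i|}\leq\frac{CT}{1+|m_i|},\qquad\frac1T\int_{-T}^T\frac{dt}{1+|m_d-t|}\leq\frac{C\log(2T)}{1+|m_d|}.
\]
Hence $Y_T\lessapprox T^nW(0)\lessapprox T^n$, and (2) follows.

By a dyadic decomposition, (1) holds with $Y_T$ in place of $Z_T$. We must show that the truncation costs nothing. The function $w$ is positive definite by P\'olya's criterion. Hence so is its periodization $W+Mw$, and so is the restriction of the latter to the line $\mathbb R\omega$. Let $A_T$ be defined like $Y_T$, with $W+Mw$ in place of $W$. By Bochner's theorem, $A_T$ is the integral of $(\sin(\pi Ts)/(\pi Ts))^2$ against a positive measure independent of $T$. Thus
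\[
A_{2T}\leq A_T,\qquad Y_T\leq A_T\leq Y_T+bM/T.
\]
Given $T$, let $T'\leq T$ be the largest power of $2$ with $Y_{T'}\leq4bM/T'$. It exists, since $Y_1\leq CW(0)$. If $T'=T$, then $Y_T=Z_T$. Otherwise
\[
2bM/T'<Y_{2T'}\leq A_{T'}\leq Y_{T'}+bM/T',
\]
so $bM/T'\leq Y_{T'}$ and $Y_T\leq A_{T'}\leq2Y_{T'}=2Z_{T'}$. This proves (1).
\end{proof}

\begin{lemma}\label{centers}
There are points $p_1,\ldots,p_N$ in $[0,1)^d$ such that
\[
\sup_{F\in\mathcal F}\left|\sum_{j=1}^NF*\varphi_\delta(p_j)-N\int_{[0,1)^d}F*\varphi_\delta\right|\lessapprox K^n.
\]
\end{lemma}

\begin{proof}
Divide $[0,1)^d$ into $K^d$ cubes $R$ with side $1/K$ and corner $(x_R,y_R)$. Place in each of them an independent rescaled copy of $P$, with associated quantities $E_R$ and $Z_{R,T}$. Convolution in $x$ is an average of translations. So it suffices to treat the function $G$ obtained by convolving $F$ in the variable $y$ only.

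If $R$ is at distance more than $1/K$ from the graph of $g$, then $G$ has bounded $C^d$ norm on $R$. Constants are integrated exactly on $R$. Subtracting a constant and using (\ref{hlawka}), we bound the error on $R$ by $CE_R(0)/K$. These cubes contribute $\lessapprox K^n$ in total.

For the remaining $O(K^n)$ cubes, write
\[
G(x,y)=\int_{\mathbb R}\widehat\varphi(\delta t)b_t(x)e\big(t(y-g(x))\big)dt,
\]
where
\[
b_t(x)=\int_{-\infty}^0f(x,g(x)+v)e(-tv)dv.
\]
One integration by parts gives $|\partial^\beta b_t|\leq C/(1+|t|)$ for $\beta\in\{0,1\}^n$. The range $|t|>K^2$ contributes $O(K^{-m})$ for every $m$. Let $\theta=\nabla g(x_R)$. For $|t|\leq K^2$, the function $e(t(\theta\cdot x-g(x)))$ has derivatives $O(K^{|\beta|})$ on $R$ for the same $\beta$, because $\alpha\geq\max(2,n)$. Apply (\ref{hlawka}) to the error measure multiplied by $e(t\omega\cdot z)$. By Lemma \ref{lattice} (1), the error on $R$ is
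\[
\lessapprox1+\sum_TZ_{R,T}(\nabla g(x_R)).
\]

Fix $T$, and take an $r$-net for the functions $g$ on $[-1,2]^n$, with $r=c\min(K^{-1},T^{-\alpha/(\alpha-1)})$. It has at most $\exp(CH_T)$ elements, where $H_T=K^{n/\alpha}+T^{n/(\alpha-1)}$. By Lemma \ref{lattice} (3), it suffices to bound $\sum_RZ_{R,T}(\nabla g(x_R))$ for $g$ in the net, the sum being over the cubes within $2/K$ of its graph. Independent variables $0\leq Z_R\leq b$ satisfy
\[
\mathbb P\Big\{\sum Z_R\geq2\sum\mathbb EZ_R+bs\Big\}\leq e^{-s}.
\]
So with positive probability, for all $T$, all choices of the coordinate $y$, and all $g$ in the nets, these sums are
\[
\lessapprox K^n+H_T\min(T^n,M/T).
\]
If $T\leq K^{1-1/\alpha}$, the last term is at most $2K^{n/\alpha}M^{n/d}\lessapprox K^n$, since $2n\geq d$. If $K^{1-1/\alpha}\leq T\leq4K$, it is at most $2MT^{n/(\alpha-1)-1}$, which is monotone in $T$. At the two endpoints this is $\lessapprox K^{n-(n-1)/\alpha}$ and $\lessapprox K^{n-2n/\alpha+n/(\alpha-1)}$ respectively. Both are at most $K^n$, since $\alpha\geq2$.
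\end{proof}

\begin{lemma}\label{jitter}
Let $X_j$ be independent random points with densities $\varphi_\delta(z-p_j)$. Then (\ref{goal}) holds with positive probability.
\end{lemma}

\begin{proof}
Let $d\sigma=\sum_j(\delta_{X_j}-\varphi_\delta(z-p_j)dz)$. By Lemma \ref{centers} and (\ref{hlawka}), it suffices to show that $|\sigma(E)|\lessapprox K^n$ for all sets $E=I\cap\{y\leq g(x)\}$, with $I\subseteq[-1,2]^d$ an interval.

Apply Lemma \ref{centers} to the graphs $g\pm C'\delta$, with $f=1$ on $[-1,2]^d$. The number of $p_j$ within $C\delta$ of the graph of $g$ is then $\lessapprox N\delta+K^n\leq2N\delta$. Each coordinate of $X_j$ has density at most $C/\delta$. So for $r\leq C\delta$ the expected number of $X_j$ within $r$ of the graph is $\lessapprox Nr$. This includes hyperplanes orthogonal to the axes.

Let $r_i=2^{-i}\delta$ for $0\leq i\leq k$, where $r_k$ is comparable to $N^{-\alpha/(\alpha+n)}$. This is possible because $N^{-\alpha/(\alpha+n)}\leq K^{-2}$. Approximating $g$ and the vertices of $I$ within $r_i$, we associate to $E$ a set $E_i$ from a family with at most $\exp(Cr_i^{-n/\alpha})$ elements. The difference $E\triangle E_i$ lies in the $Cr_i$ neighborhood $V_i$ of the graph and hyperplanes which define $E_i$.

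Each of $\sigma(E_0)$, $\sigma(E_i)-\sigma(E_{i-1})$ and $\sigma(V_k)$ is a sum of bounded independent centered variables. The variances are $\lessapprox Nr_0$, $Nr_i$ and $Nr_k$ respectively. For the first one, observe that only the $p_j$ within $C\delta$ of $\partial E_0$ contribute. Apply Bernstein's inequality and a union bound. With positive probability, for every $i$ all the variables with index $i$ are
\[
\lessapprox\big(Nr_i^{1-n/\alpha}\big)^{1/2}+r_i^{-n/\alpha}\leq C\big(N\delta^{1-n/\alpha}\big)^{1/2}\lessapprox K^n.
\]
Here we used $r_i^{-n/\alpha}\leq CNr_i$ and $\alpha\geq n$. Finally,
\[
|\sigma(E)-\sigma(E_k)|\lessapprox|\sigma(V_k)|+Nr_k\lessapprox K^n,
\]
since $Nr_k\leq Cr_k^{-n/\alpha}$. Summing over the $O(\log N)$ indices proves the lemma.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{main} and \ref{high}]
Take as nodes the $X_j$ modulo $\mathbb Z^d$. Sum (\ref{goal}) over the boundedly many integer translates of $F$ whose support meets $[-1,2]^d$. This gives $N|\int_{\mathbb R^d}F\,d\mu|\lessapprox K^n$ for all $F\in\mathcal F$. By a limit, the same holds with $y<g(x)$ in place of $y\leq g(x)$.

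Let $\Omega\in\mathcal C_\alpha$ and $\|f\|_{C^d}\leq1$. After an integer translation, $\Omega\subset[-1,2]^d$. By the implicit function theorem, in every cube of a sufficiently small fixed size the set $\Omega$ is empty, or everything, or one side of a graph with bounded $C^\alpha$ norm. So a smooth partition of unity writes $f\chi_\Omega$ as a sum of boundedly many functions of the two kinds above. Therefore $N|\int_\Omega f\,d\mu|\lessapprox K^n\leq N^{1-\gamma}$.

After renaming $\varepsilon$, this proves the bound for a sequence of values of $N$ with bounded consecutive ratios. Every $N$ is, up to a bounded remainder, a sum of $O(\log N)$ terms of this sequence. The union of the corresponding sets of nodes, with a bounded number of arbitrary points, proves the general case.
\end{proof}

\section{An application}

A cubature rule estimates the volume of $\Omega$ by a linear function of the data $\chi_\Omega(z_j)$. For convex symmetric classes of integrands, linear rules are known to be optimal. For characteristic functions of smooth domains they lose a power of $N$.

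\begin{corollary}
Let $d=2$ or $d=3$, and let $\alpha>2$. There are $N$ nodes in $[0,1]^d$ and a function of the values $\chi_\Omega(z_j)$ which approximates $|\Omega|$ within $CN^{-\alpha/(\alpha+d-1)}$, for every set $\Omega=\Omega'\cap[0,1)^d$ with $\Omega'\in\mathcal C_\alpha$. Every linear rule with $N$ nodes has, on one of these sets, an error at least $cN^{-\gamma-\varepsilon}$, and $\gamma<\alpha/(\alpha+d-1)$.
\end{corollary}

\begin{proof}
The lower bound follows from Theorem \ref{main} (1), by cutting a body along the integer grid. The inequality between the exponents is equivalent to $(\alpha-2)(\alpha-d+1)>0$.

The upper bound is a standard entropy argument. Let $r=N^{-\alpha/(\alpha+n)}$. By the local description with graphs and by \cite{KT}, there are $\exp(CNr)$ pairs of sets $E^-\subseteq E^+$, with $|E^+\setminus E^-|\leq r$, such that every $\Omega$ lies between the two sets of some pair. If $C'$ is large, then with positive probability $N$ random nodes meet every set $E_1^-\setminus E_2^+$ of measure at least $C'r$. Two sets $\Omega$ which contain the same nodes then have volumes within $(C'+2)r$ of each other. It suffices to return the volume of any set compatible with the data.
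\end{proof}

For example, the area of a plane domain of class $C^3$ can be recovered from $N$ fixed samples with error $O(N^{-3/4})$, while the best weighted count of $N$ samples has error $N^{-7/10+o(1)}$.

\bigskip

2020 Mathematics Subject Classification. Primary 11K38; Secondary 41A55, 42B37, 65D32.

Key words and phrases. Discrepancy, piecewise smooth functions, Koksma Hlawka inequality, cubature, wave equation.

\end{document}
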